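\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\efin}{\underline E}
\newcommand{\evc}{\underline{\underline E}}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\gdfin}{\underline{gd}}
\DeclareMathOperator{\gdvc}{\underline{\underline{gd}}}
\DeclareMathOperator{\cdvc}{\underline{\underline{cd}}}
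\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Virtually cyclic dimension for arbitrary $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the virtually cyclic geometric dimension of the fundamental group of every connected $3$-manifold, and show that it equals the corresponding Bredon cohomological dimension. The manifold need not be compact or orientable, and its group need not be finitely generated. The result extends to orbifolds finitely covered by $3$-manifolds. The proof replaces the prime decomposition by an action on a $2$-complex. It also shows that countable locally free groups have virtually cyclic dimension at most two.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calF$ be a \emph{family} of subgroups of a group $\Gamma$, that is, a non-empty set of subgroups containing all subgroups and all conjugates of its members. A model for $E_\calF\Gamma$ is a $\Gamma$-CW-complex in which the fixed set of a subgroup $H$ is contractible for $H\in\calF$ and empty otherwise. The least dimension of a model is written $\gd_\calF(\Gamma)$. For the family of virtually cyclic subgroups, which appears in the Farrell--Jones conjecture, we write $\gdvc(\Gamma)$ for this number and $\cdvc(\Gamma)$ for its counterpart in Bredon cohomology.

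Joecken, Lafont and S\'anchez Salda\~na \cite[Theorem 1.1]{JLS21} computed $\gdvc(\pi_1M)$ for closed orientable $3$-manifolds $M$. Le\'on \'Alvarez and S\'anchez Salda\~na \cite{LS22} later treated the larger families of virtually abelian subgroups for the same manifolds. Here we remove all hypotheses on $M$ from the first of these results. Manifolds are second countable. They may be non-compact or non-orientable, and may have boundary.

\begin{theorem}\label{main}
Let $\Gamma$ be the fundamental group of a connected $3$-manifold or, more generally, of a connected $3$-orbifold that is finitely covered by a manifold. Then $\gdvc(\Gamma)=\cdvc(\Gamma)\le4$, and the value is given as follows:
\begin{enumerate}
\item $\gdvc(\Gamma)=0$ if and only if $\Gamma$ is virtually cyclic;
\item $\gdvc(\Gamma)=1$ if and only if $\Gamma$ is locally virtually cyclic but not virtually cyclic;
\item $\gdvc(\Gamma)=2$ if and only if $\Gamma$ is not locally virtually cyclic, and contains neither $\Z^2$ nor a closed hyperbolic $3$-manifold group;
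\item $\gdvc(\Gamma)=3$ if and only if $\Gamma$ contains $\Z^2$ or a closed hyperbolic $3$-manifold group, but does not contain $\Z^3$;
\item $\gdvc(\Gamma)=4$ if and only if $\Gamma$ contains $\Z^3$.
\end{enumerate}
\end{theorem}

For general groups, passing to an increasing union can raise the dimension by one. For $3$-manifold groups this happens only in case (2).

\begin{corollary}\label{cor:main}
Let $M$ be a connected $3$-manifold and $\Gamma=\pi_1M$.
\begin{enumerate}
\item If $\Gamma$ is not locally virtually cyclic, then $\gdvc(\Gamma)=\gdvc(G)$ for some finitely generated $G\le\Gamma$.
\item If $M$ is aspherical and not closed, then $\gdvc(\Gamma)\le3$, with equality exactly when $\Gamma$ contains $\Z^2$.
\end{enumerate}
\end{corollary}

The main difficulty is the upper bound in case (3) of the theorem when $\Gamma$ is infinitely generated. The prime and JSJ decompositions used in \cite{JLS21} are then unavailable; see \cite{Ma08}. Moreover $\Gamma$ may contain non-cyclic subgroups of $\Q$. These have geometric dimension two, so the push-out of L\"uck and Weiermann \cite{LW12} produces $3$-cells. Finally, a cohomological computation would not suffice, since $\cdvc=2$ does not imply $\gdvc=2$ in general \cite{FL14}.

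We replace the prime summands by certain subgroups, called \emph{blocks}, and construct a contractible $2$-complex on which $\Gamma$ acts with the blocks as its only infinite stabilizers. This part of the argument is group theoretic, and it has the following consequence.

\begin{theorem}\label{locfree}
If a countable virtually torsion-free group $\Gamma$ has no finitely generated one-ended subgroup, then $\gdvc(\Gamma)\le2$. In particular this holds for every countable locally free group.
\end{theorem}

The subgroups of $\Q$ are controlled by a counting lemma for axes in trees. It is a coarse version, valid for all free products, of the $W$-cycles theorem of Louder--Wilton \cite{LoW17} and Helfer--Wise \cite{HW16}. Louder's work on adjoining roots \cite{Lo13} is closely related. The blocks themselves are handled by classical $3$-manifold topology and the push-out of \cite{LW12}. The upper bounds of \cite{JLS21} are not used.

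Sections \ref{sec:prelim} and \ref{sec:3mfd} collect background on dimensions, trees and $3$-manifolds, and Section \ref{sec:pushout} recalls three constructions of classifying spaces. Section \ref{sec:blocks} introduces blocks and splits finitely generated subgroups relative to them. In Section \ref{sec:reduction} we build the $2$-complex, which reduces the problem to one-ended blocks. These are treated in Section \ref{sec:oneended}, and Theorem \ref{main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric and cohomological dimension}
We write $\efin G$ and $\evc G$ for the classifying spaces for finite and for virtually cyclic subgroups, and $\gdfin(G)$ for the least dimension of a model for $\efin G$. The number $\cdvc(G)$ is the projective dimension of the constant module $\Z$ over the category of orbits $G/H$ with $H$ virtually cyclic.

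\begin{lemma}\label{known}
Let $G$ be a countable group.
\begin{enumerate}
\item We have $\cdvc(H)\le\cdvc(G)\le\gdvc(G)$ for all $H\le G$.
\item We have $\cdvc(G)=0$ if and only if $G$ is virtually cyclic, and then $\gdvc(G)=0$.
\item We have $\cdvc(G)\le1$ if and only if $G$ is locally virtually cyclic, and then $\gdvc(G)\le1$.
\item We have $\cdvc(\Z^2)=3$ and $\cdvc(\Z^3)=4$. If $G$ is a closed hyperbolic $3$-manifold group, then $\cdvc(G)\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), (2) and the case of $\Z^2$, see \cite{Fl10}. Statement (3) combines \cite{De17} with \cite[Theorem 5.33]{LW12}. We have $\gdvc(\Z^3)=4$ by \cite[Theorem 5.13]{LW12}, and $\gdvc\le\max\{3,\cdvc\}$ by \cite{LM00}. The last bound is obtained for orientable manifolds in the proof of \cite[Proposition 6.1]{JLS21}, and follows in general from (1).
\end{proof}

\subsection{Actions on trees}
Actions on trees are simplicial and without inversions; we refer to \cite{Se03}. A subgroup is \emph{elliptic} if it fixes a vertex. If edge stabilizers are finite, then an infinite subgroup fixes at most one vertex, and finitely generated one-ended subgroups are elliptic. If moreover the group is finitely generated and the action is cocompact, then vertex stabilizers are finitely generated.

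Suppose that $H$ acts on a tree, freely on edges. Call a vertex \emph{essential} if it has valence at least three or non-trivial stabilizer. A \emph{long edge} is a non-degenerate segment whose essential vertices are exactly its endpoints.

\begin{lemma}\label{grushko}
Let $H$ be generated by $r$ elements, and let it act on a tree $T$, freely on edges and with no fixed vertex.
\begin{enumerate}
\item Each vertex stabilizer can be generated by fewer than $r$ elements.
\item If $T$ is minimal and $H$ is not cyclic, then $T$ is a union of long edges, and these fall into at most $3r$ orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
Vertex stabilizers are proper free factors, so (1) follows from Grushko's theorem. In (2) the graph $T/H$ is finite, and it is not a circle with trivial vertex groups. Hence $T$ is a union of long edges. Let $b$ be the first Betti number of $T/H$. Let $s$, $t$ and $e$ count the orbits of vertices with non-trivial stabilizer, of other essential vertices, and of long edges. Then $e-s-t=b-1$ and $2e\ge s+3t$, so $e\le 2s+3b-3$. Grushko's theorem gives $s+b\le r$.
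\end{proof}

\begin{definition}
A countable group $\Gamma$ is \emph{admissible} if it has a normal subgroup $\Gamma^\circ$ of finite index in which every finitely generated subgroup is a free product of finitely many finite groups and a torsion-free group. We fix such a $\Gamma^\circ$ and put $H^\circ=H\cap\Gamma^\circ$ for $H\le\Gamma$.
\end{definition}

Countable virtually torsion-free groups are admissible.

\begin{lemma}\label{terminal}
A finitely generated subgroup $G$ of an admissible group acts cocompactly on a tree so that $G^\circ$ acts freely on edges and each vertex stabilizer is finite or one-ended.
\end{lemma}

\begin{proof}
The finite subgroups of $G$ have bounded order. By Linnell's accessibility theorem \cite{Li83}, $G$ acts cocompactly on a tree with finite edge stabilizers and finite or one-ended vertex stabilizers. Let $U$ be a component of the union of the edges with non-trivial stabilizer in $G^\circ$. It suffices to show that $U$ has finite stabilizer, since we can then collapse each such component to a point.

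Let $R$ be the Bass--Serre tree of the given free product decomposition of $G^\circ$. One-ended subgroups of $G^\circ$ are elliptic in $R$, hence torsion-free. So the $G^\circ$-stabilizer of each vertex of $U$ is finite and non-trivial. It fixes a unique vertex of $R$, and that vertex has finite stabilizer. Adjacent vertices of $U$ give the same vertex of $R$, which is therefore fixed by the $G^\circ$-stabilizer of $U$.
\end{proof}

\section{$3$-manifolds and finite group actions}\label{sec:3mfd}

Let $\calM$ be the class of groups $\Gamma$ that act smoothly, effectively and properly discontinuously on a simply connected $3$-manifold $W$ without boundary, in such a way that a subgroup of finite index acts freely. Since $3$-manifolds are smoothable and we may delete the boundary, these are the groups in Theorem \ref{main}. For $\Gamma\in\calM$ we let $\Gamma^\circ$ be a normal subgroup of finite index that acts freely and preserves orientation.

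We use the Poincar\'e conjecture, the prime decomposition of compact manifolds, and the following results.

\begin{theorem}[Compact cores, \cite{Sc73,Mc86}]\label{core}
Let $Z$ be a connected $3$-manifold with finitely generated fundamental group, and let $\Sigma\subset\partial Z$ be a compact, possibly empty, subsurface. There is a compact connected $3$-dimensional submanifold $Z'\subset Z$ with $Z'\cap\partial Z=\Sigma$ such that $\pi_1Z'\to\pi_1Z$ is an isomorphism.
\end{theorem}

Thus finitely generated subgroups of $\Gamma^\circ$ are fundamental groups of compact orientable $3$-manifolds. The prime summands of these have finite or torsion-free groups. Consequently \emph{every $\Gamma\in\calM$ is admissible, and its finitely generated subgroups are finitely presented}.

\begin{theorem}[see \cite{AFW15}]\label{compact}
Let $N$ be a compact orientable irreducible $3$-manifold with infinite fundamental group.
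\begin{enumerate}
\item The universal cover of $\Int N$ is $\R^3$. If $N$ is closed and $\pi_1N$ does not contain $\Z^2$, then $N$ is hyperbolic.
\item If $\partial N\neq\emptyset$, no non-trivial element of $\pi_1N$ is an $n$-th power for infinitely many $n$ \cite{EJ73,Sh75}.
\item If $1\ne c\in\pi_1N$ and $c^p$ is conjugate to $c^q$, then $|p|=|q|$ \cite{Sh01}.
\item If $\pi_1N$ has an infinite cyclic normal subgroup, then $N$ is Seifert fibered \cite{CJ94,Ga92}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Equivariant loop theorem, \cite{MY81,JR89}]\label{loop}
Let a finite group act smoothly on an orientable $3$-manifold $Z$. Let $\Sigma$ be a compact invariant union of components of $\partial Z$, one of which is not $\pi_1$-injective. Then $Z$ contains a non-empty finite invariant family of disjoint properly embedded discs whose boundaries are essential curves in $\Sigma$.
\end{theorem}

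For non-compact $Z$ one applies the compact case to a large invariant submanifold.

\begin{theorem}[\cite{MY84,KS92}]\label{R3}
A finite group acting smoothly on $\R^3$ has contractible fixed set.
\end{theorem}

Indeed, the cited papers show that the action of the orientation preserving subgroup is conjugate to a linear one. If this subgroup is proper, Smith theory shows that the fixed set of the whole group is a $\Z/2$-acyclic manifold of dimension at most two, hence a point, a line or a plane.

\section{Constructions of classifying spaces}\label{sec:pushout}

For an infinite cyclic subgroup $C\le G$, let $N[C]$ be its commensurator in $G$. Let $\calF_C$ be the family of subgroups of $N[C]$ that are finite or commensurable with $C$.

\begin{proposition}[{\cite[Theorem 2.3 and Remark 2.5]{LW12}}]\label{LW}
Let $C$ run over the infinite cyclic subgroups of $G$ up to commensurability and conjugacy. The homotopy $G$-push-out
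\[
\xymatrix{\coprod_C G\times_{N[C]}\efin N[C]\ar[r]\ar[d]&\efin G\ar[d]\\
\coprod_C G\times_{N[C]}E_{\calF_C}N[C]\ar[r]&X}
\]
is a model for $\evc G$. In particular
\begin{equation}\label{LWbound}
\gdvc(G)\le\sup\bigl\{\gdfin(G),\ \gdfin(N[C])+1,\ \gd_{\calF_C}(N[C])\bigr\}.
\end{equation}
\end{proposition}

The next two lemmas are standard; compare \cite[Sections 4 and 5]{LW12}.

\begin{lemma}\label{telescope}
Let $G$ be the union of subgroups $G_1\le G_2\le\cdots$, and let $\calF$ be a family of finitely generated subgroups of $G$. Let $X_i$ be a $G_i$-CW-complex such that $X_i^H$ is contractible whenever $H\in\calF$ and $H\le G_i$. Given cellular $G_i$-maps $X_i\to X_{i+1}$, let $X$ be the mapping telescope of the spaces $G\times_{G_i}X_i$. Then $X^H$ is contractible for all $H\in\calF$. In particular $\gd_\calF(G)\le1+\sup_i\gd_{\calF\cap G_i}(G_i)$.
\end{lemma}

\begin{proof}
The projection $(G\times_{G_i}X_i)^H\to(G/G_i)^H$ is a homotopy equivalence, and the direct limit of the sets $(G/G_i)^H$ is a point.
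\end{proof}

\begin{lemma}\label{blowup}
Let $Y$ be a $G$-CW-complex with $Y^H$ contractible for every virtually cyclic $H$. Then $\gdvc(G)\le\sup_\sigma\{\dim\sigma+\gdvc(G_\sigma)\}$, where $\sigma$ runs over the cells of $Y$.
\end{lemma}

\begin{proof}
The space $Y\times\evc G$ is a model for $\evc G$. It is assembled from pieces $(G\times_{G_\sigma}\evc G)\times D^{\dim\sigma}$, one for each orbit of cells of $Y$. Proceeding along the skeleta of $Y$, replace $\evc G$ in each piece by a model for $\evc G_\sigma$ of least dimension, and make the attaching maps cellular. This preserves the $G$-homotopy type.
\end{proof}

\section{Blocks and splittings}\label{sec:blocks}

\subsection{Blocks}
Let $\Gamma$ be a countable group. Call a subgroup \emph{narrow} if it is finitely generated and has one or two ends.

\begin{lemma}\label{narrow}
Let $H,K\le\Gamma$ be narrow and let $g\in\Gamma$. If $H\cap K$ is infinite, then $\langle H,K\rangle$ is narrow. If $H\cap gHg^{-1}$ is infinite, then $\langle H,g\rangle$ is narrow.
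\end{lemma}

\begin{proof}
Let $G$ be the group in question, and suppose it has more than one end. By Stallings' theorem it acts on a tree with finite edge stabilizers and no fixed vertex. A narrow subgroup of $G$ either fixes a unique vertex, or is two-ended and has a unique axis. This vertex or axis is determined by any of its infinite subgroups. The hypothesis therefore implies that the vertex or axis of $H$ is $G$-invariant. So $G$ acts on a line with finite edge stabilizers, and is two-ended.
\end{proof}

Declare two narrow subgroups equivalent if they lie in a common narrow subgroup. By Lemma \ref{narrow} this is an equivalence relation, and each class is directed by inclusion.

\begin{definition}
A \emph{block} of $\Gamma$ is the union of an equivalence class of narrow subgroups. It is \emph{one-ended} if the class contains a one-ended group, and \emph{solenoidal} if it is locally virtually cyclic but not finitely generated. Blocks of these two kinds are called \emph{large}.
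\end{definition}

A one-ended block is the union of an increasing sequence of finitely generated one-ended groups. A block that is not large is virtually cyclic.

\begin{lemma}\label{blocks}
Every narrow subgroup lies in a block. An infinite finitely generated subgroup lies in at most one block. Every block is its own normalizer.
\end{lemma}

\begin{proof}
The first claim is clear. A finitely generated subgroup of a block lies in a member of the defining class, so the second follows from Lemma \ref{narrow}. Let $g$ normalize a block $P$, and choose narrow subgroups $H,K\le P$ with $H\cup gHg^{-1}\subset K$. Then $K\cap gKg^{-1}$ is infinite, so $\langle K,g\rangle$ is narrow and $g\in P$.
\end{proof}

\subsection{Axes of high powers}
Let $\Lambda$ act on a tree $T$, freely on edges. For a line $L\subset T$, the group $\Lambda_L$ of elements that translate $L$ along itself is trivial or infinite cyclic. For free groups and a single $\Lambda$-orbit of lines, a sharp form of the next lemma is proved in \cite{LoW17}. We use a lexicographically maximal shift, as in the theory of Lyndon words, in place of the stackings of that paper.

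\begin{lemma}\label{roots}
Let $H\le\Lambda$ be generated by $r$ elements, and let $\calL$ be a non-empty union of finitely many $H$-orbits of lines in $T$. Suppose that for each $L\in\calL$ the group $H\cap\Lambda_L$ is non-trivial and has index greater than $12r$ in $\Lambda_L$. Then some edge of $T$ lies on exactly one line of $\calL$.
\end{lemma}

\begin{proof}
If $H$ is cyclic, then $\calL$ consists of one line and we are done. So assume that $H$ is not cyclic and that the conclusion fails. All lines of $\calL$ lie in the minimal $H$-invariant subtree. Long edges will refer to the action of $H$ on that subtree.

Choose $L\in\calL$ so that the translation length $\ell$ of a generator $u$ of $\Lambda_L$ is as large as possible. Write $H\cap\Lambda_L=\langle u^n\rangle$ with $n>12r$.

\smallskip
\noindent\textbf{Step 1.} \emph{Distinct lines of $\calL$ share at most $2\ell$ edges.} Suppose that $L_1,L_2\in\calL$ share a segment with $2\ell+1$ edges and first edge $f$. Let $u_i$ generate $\Lambda_{L_i}$ and translate in the direction of this segment. Then $u_1u_2f=u_2u_1f$. Hence $u_1$ and $u_2$ commute, and $L_1=L_2$.

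A line of $\calL$ that contains one edge of a long edge contains all of it. By assumption every edge of $L$ lies on a second line of $\calL$. So each long edge in $L$ has length at most $2\ell$.

\smallskip
\noindent\textbf{Step 2.} \emph{Marking edges.} List the consecutive oriented edges of $L$ as $(e_i)_{i\in\Z}$, with $ue_i=e_{i+\ell}$. Let $x_i$ be the $\Lambda$-orbit of the pair $(e_i,e_{i+1})$, and order these finitely many orbits arbitrarily. Put $w_i=(x_i,x_{i+1},\dots)$, so that $w_{i+\ell}=w_i$. After shifting indices, $w_0$ is lexicographically largest among the $w_i$. Call $e_i$ \emph{marked} if $\ell$ divides $i$.

The marked edges form $n$ orbits under $\langle u^n\rangle$, and a long edge contains at most two marked edges. So the long edges containing a marked edge form at least $n/2>6r$ orbits under $\langle u^n\rangle$. By Lemma \ref{grushko} there are at most $6r$ orbits of oriented long edges under $H$. Hence there are long edges $\sigma,\sigma'\subset L$, each containing a marked edge, and an element $h\in H\setminus\langle u^n\rangle$ that maps $\sigma$ to $\sigma'$ and respects their orientations along $L$.

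\smallskip
\noindent\textbf{Step 3.} \emph{The element $h$ translates along $L$.} Let $\sigma$ consist of $e_a,\dots,e_b$. For some $d$ we have $he_i=e_{i+d}$ for $a\le i\le b$. Choose $p,q\in[a,b]$ with $e_p$ and $e_{q+d}$ marked. We claim that $x_i=x_{i+d}$ for all $i\ge a$. Otherwise let $t\ge a$ be least with $x_t\ne x_{t+d}$. Then $t\ge b$, so $t\ge p$ and $t\ge q$. Now $w_p\ge w_{p+d}$ gives $x_t>x_{t+d}$, whereas $w_{q+d}\ge w_q$ gives $x_{t+d}>x_t$. This proves the claim.

Suppose that $i\ge a$ and $he_i=e_{i+d}$. By the claim some element of $\Lambda$ takes $(e_i,e_{i+1})$ to $(e_{i+d},e_{i+d+1})$. It equals $h$, because $\Lambda$ acts freely on edges. By induction $he_i=e_{i+d}$ for all $i\ge a$. Step 1 now gives $hL=L$, so $h\in H\cap\Lambda_L=\langle u^n\rangle$. This is a contradiction.
\end{proof}

\subsection{Splitting relative to the large blocks}

\begin{proposition}\label{splitting}
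Let $G$ be a finitely generated subgroup of an admissible group $\Gamma$. Let $H_1,\dots,H_k$ be infinite finitely generated subgroups of $G$, each lying in a large block of $\Gamma$. Then $G$ acts cocompactly on a tree with finite edge stabilizers, so that every $H_j$ is elliptic and every infinite vertex stabilizer lies in a large block of $\Gamma$.
\end{proposition}

\begin{proof}
We induct on the least number $r$ of generators of $G^\circ$. If $G$ is finite or lies in a large block, a point will do; this includes the case $r=0$. Assume otherwise. Let $P_j$ be the block containing $H_j$, numbered so that $P_j$ is solenoidal for $j\le m$ and one-ended for $j>m$.

\smallskip
\noindent\textbf{Step 1.} \emph{Enlarging $G$.} Let $\Lambda$ be any finitely generated group with $G\le\Lambda\le\Gamma$, and let $T$ be a $\Lambda$-tree as in Lemma \ref{terminal}. An infinite elliptic subgroup lies in a one-ended block. So $G$ is not elliptic, and by Lemma \ref{blocks} neither is $H_j$ for $j\le m$. For such $j$ the group $H_j$ is two-ended and has an axis $L_j$.

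The stabilizer of $L_j$ in $\Lambda$ is $\Lambda\cap P_j$. Indeed, this stabilizer is two-ended and contains $H_j$, so it lies in $P_j$. Conversely, for $g\in\Lambda\cap P_j$ the group $\langle H_j,g\rangle$ is two-ended and so has axis $L_j$.

Taking $\Lambda=G$, we see that $G\cap P_j$ is finitely generated for $j\le m$, and so has infinite index in $P_j$. We may therefore fix $\Lambda$ so large that
\begin{itemize}
\item $[\Lambda\cap P_j:G\cap P_j]>24r\,[\Gamma:\Gamma^\circ]$ for $j\le m$;
\item $H_j$ lies in a finitely generated one-ended subgroup of $\Lambda$ for $j>m$.
\end{itemize}
From now on $T$ and $L_j$ refer to this $\Lambda$. The groups $H_j$ with $j>m$ are elliptic in $T$. For $j\le m$, the group $\Lambda^\circ_{L_j}$ has index at most $2[\Gamma:\Gamma^\circ]$ in $\Lambda\cap P_j$. Hence its non-trivial subgroup $G^\circ\cap\Lambda^\circ_{L_j}$ has index greater than $12r$ in it. The same holds for the $G$-translates of $L_j$, since $\Gamma^\circ$ is normal.

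\smallskip
\noindent\textbf{Step 2.} \emph{A first splitting.} Let $\calL$ be the set of $G$-translates of $L_1,\dots,L_m$. If $m>0$, then Lemma \ref{roots}, applied to $G^\circ\le\Lambda^\circ$, gives an edge $e$ lying on exactly one line $L\in\calL$. If $m=0$, let $e$ be any edge on the axis of an element of $G$. Collapse all edges of $T$ outside $Ge$. The result is a cocompact $G$-tree $\overline T$ on which $G^\circ$ acts freely on edges and without a fixed vertex. By Lemma \ref{grushko}, if $V$ is a vertex stabilizer of $\overline T$, then $V^\circ$ is generated by fewer than $r$ elements.

If $m=0$, put $S=\overline T$. Suppose that $m>0$. Each edge $ge$ lies on $gL$ and on no other line of $\calL$. So the lines of $\calL$ outside the orbit of $L$ collapse to points, while the translates of $L$ map to lines $g\overline L$ that partition the edges of $\overline T$. Let $S$ be the bipartite graph whose vertices are the vertices of $\overline T$ and the lines $g\overline L$, a line being joined to each of its vertices. (This is the skeleton of a transverse covering, as in \cite{Gu04}.)

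The graph $S$ is connected. Since distinct lines share no edge, an embedded cycle in $S$ would give a closed path without backtracking in $\overline T$. So $S$ is a tree. The action of $G$ on $S$ is cocompact, because the stabilizer of $\overline L$ acts cocompactly on $\overline L$. An edge stabilizer of $S$ preserves a line of $\overline T$ and a vertex on it, so it is finite. The stabilizer of the vertex $g\overline L$ is that of the line $gL$, so it lies in a solenoidal block. Finally, every $H_j$ is elliptic in $S$, since it fixes a vertex of $\overline T$ or preserves some $g\overline L$.

\smallskip
\noindent\textbf{Step 3.} \emph{Refining.} Choose orbit representatives for the vertices of $S$, and conjugate each $H_j$ in $G$ so that it fixes one of them. For each representative $v$ that is a vertex of $\overline T$, apply the inductive hypothesis to $G_v$ and the groups $H_j$ fixing $v$. Replace $v$ by the resulting $G_v$-tree, and extend this equivariantly. The incident edges can be reattached equivariantly, because their stabilizers are finite and hence elliptic. The tree obtained has the required properties.
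\end{proof}

\section{Reducing to the one-ended blocks}\label{sec:reduction}

The following theorem takes the place of the reduction to prime manifolds in \cite{JLS21}.

\begin{theorem}\label{reduction}
If $\Gamma$ is admissible, then
\[
\gdvc(\Gamma)\le\sup\bigl(\{2\}\cup\{\gdvc(B)\mid B\text{ is a one-ended block of }\Gamma\}\bigr).
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{blowup} to the complex of Proposition \ref{complex} below. The blocks that are not one-ended have $\gdvc\le1$ by Lemma \ref{known}.
\end{proof}

Theorem \ref{locfree} is the special case in which $\Gamma$ is virtually torsion-free and has no one-ended block.

\begin{proposition}\label{complex}
For every admissible group $\Gamma$ there is a $\Gamma$-CW-complex $Y$ of dimension at most two such that:
\begin{enumerate}
\item each cell with infinite stabilizer is a vertex, and its stabilizer is a block;
\item $Y^H$ is contractible for every virtually cyclic $H\le\Gamma$.
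\end{enumerate}
\end{proposition}

\begin{proof}
List as $K_1,K_2,\dots$ the infinite finitely generated subgroups of large blocks, if there are any. Write $\Gamma$ as an increasing union of finitely generated groups $G_i$ with $K_i\le G_i$. Using Proposition \ref{splitting}, choose $G_i$-trees $T_i$ inductively so that $K_i$ and all vertex stabilizers of $T_{i-1}$ are elliptic in $T_i$. This is possible because those stabilizers are finitely generated, fall into finitely many conjugacy classes, and are finite or lie in large blocks. There is then a $G_{i-1}$-map $T_{i-1}\to T_i$ sending vertices to vertices and edges to geodesics.

Let $Z$ be the mapping telescope of the forests $\Gamma\times_{G_i}T_i$. It has dimension at most two. By Lemma \ref{telescope}, $Z^H$ is contractible for every finite $H$. Let $Z_\infty$ be the subcomplex of cells with infinite stabilizer. It consists of vertices and of the telescope edges issuing from them. Being the telescope of a sequence of sets, it is a forest.

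Let $\calP$ be the set of large blocks, on which $\Gamma$ acts by conjugation. Sending a cell to the block that contains its stabilizer defines an equivariant surjection $Z_\infty\to\calP$, which is constant on components. We claim that its fibers are connected. Suppose that the stabilizers of two vertices $v,v'$ of $Z_\infty$ lie in the same block. Together they generate some $K_j$. For large $i$, the images of $v$ and $v'$ in $\Gamma\times_{G_i}T_i$ both lie in $T_i$, and $K_j$ fixes a vertex of $T_i$. An infinite group fixes at most one vertex of $T_i$, so both images equal this vertex. This proves the claim.

Let $Y'=Z\cup_{Z_\infty}\calP$ be the result of collapsing each component of $Z_\infty$ to a point. For finite $H$ the map $Z_\infty^H\to\calP^H$ has trees as fibers. Hence $(Y')^H\simeq Z^H$ is contractible.

It remains to cone off the virtually cyclic blocks, as is done for hyperbolic groups in \cite{JL06}. Take one such block $V$ in each conjugacy class. It acts properly on $\R$. Since finite subgroups have non-empty connected fixed sets in $Y'$, there is a cellular $V$-map $\R\to Y'$. Use it to attach $\Gamma\times_V\mathrm{Cone}(\R)$ to $Y'$, and call the resulting complex $Y$.

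Blocks are self-normalizing. So the cells of $Y$ with infinite stabilizer are vertices, one for each block and with that block as stabilizer. This gives (1). An infinite virtually cyclic group lies in exactly one block, so its fixed set is a point. For finite $H$, the set $Y^H$ is obtained from $(Y')^H$ by attaching cones on contractible spaces, so it is contractible.
\end{proof}

\section{The one-ended case}\label{sec:oneended}

Throughout this section $B$ is a one-ended block of a group $\Gamma\in\calM$. Our goal is the following bound.

\begin{proposition}\label{oneended}
We have $\gdvc(B)\le4$. If $B$ is not virtually $\Z^3$, then $\gdvc(B)\le3$. If $B$ contains neither $\Z^2$ nor a closed hyperbolic $3$-manifold group, then $\gdvc(B)\le2$.
\end{proposition}

\subsection{A manifold model for proper actions}
The next proof is an equivariant form of the compression argument used in the study of compact cores; compare \cite{Sc73}.

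\begin{lemma}\label{model}
There is a model $X$ for $\efin B$ that is a $3$-manifold without boundary, with a smooth effective action, such that:
\begin{enumerate}
\item $B^\circ$ acts freely and preserves orientation;
\item $X/B^\circ$ is a union of compact connected irreducible submanifolds $N_1,N_2,\dots$ with infinite fundamental groups, where $N_i\subset\Int N_{i+1}$;
\item each component of $\partial N_i$ has positive genus and is $\pi_1$-injective in $X/B^\circ$.
\end{enumerate}
\end{lemma}

If $X/B$ is compact, the sequence $N_i$ is eventually constant.

\begin{proof}
The finite group $F=B/B^\circ$ acts on the orientable manifold $M=W/B^\circ$. For a connected invariant $3$-dimensional submanifold $N$, let $\pi(N)$ be the orbifold fundamental group of $N/F$. It has $\pi_1N$ as a normal subgroup with quotient $F$, and $\pi(M)=B$.

Since $B^\circ$ is an increasing union of finitely generated one-ended groups, it is elliptic in every tree with finite edge stabilizers. Hence
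\begin{equation}\label{spheres}
\text{every embedded sphere in $M$ separates and has a simply connected side.}
\end{equation}

We construct invariant submanifolds $N_i$ inductively, starting from $N_0=\emptyset$. At each step we may alter $M$ outside $N_i$ without changing $\pi(M)$. For $i\ge1$ the base point lies in $N_1$, and $\pi(N_i)$ will map isomorphically onto an infinite subgroup $B_i\le B$. Enumerate the elements of $B$ as $g_1,g_2,\dots$.

Suppose that $N_i$ has been constructed. Choose a finitely generated one-ended $H\le B$ that maps onto $F$ and, if $i\ge1$, contains $B_i$ and $g_i$. The group $H$ is finitely presented, $B_i$ is finitely generated, and $B$ is the direct limit of the groups $\pi(N)$ with $N$ compact. So there are a compact connected invariant $N$ with $N_i\subset\Int N$ and a homomorphism $s\colon H\to\pi(N)$ that lifts the inclusion $H\to B$ and agrees on $B_i$ with the map induced by $N_i\subset N$. We modify $N$ while keeping these properties. For $i=0$ we allow the base point to move, so $s$ lifts the inclusion only up to conjugacy.

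\smallskip
\noindent\textbf{Step 1.} \emph{Compressing the boundary.} Suppose that some component of $\partial N$ is not $\pi_1$-injective in $M$. View $M$ as a graph of spaces by cutting along $\partial N\cup\partial N_i$. Since the components of $\partial N_i$ are $\pi_1$-injective, some component of $\partial N$ fails to be $\pi_1$-injective in $M\setminus\Int N$ or in $N\setminus\Int N_i$. Theorem \ref{loop} gives an invariant family of compressing discs in that region.

If the discs lie outside $N$, add an invariant neighborhood of them to $N$, and compose $s$ with the induced map. If they lie inside $N$, then $\pi(N)$ acts with finite edge stabilizers on the tree dual to their lifts to the universal cover of $N$. (Subdivide this tree if there are inversions.) The one-ended group $s(H)$ fixes a unique vertex, which corresponds to a component $N'$ of $N$ cut along the discs. This component is invariant because $H$ maps onto $F$. For $i\ge1$ it contains $N_i$, because the infinite group $s(B_i)$ fixes only one vertex. Thus $s$ takes values in $\pi(N')$, and we replace $N$ by $N'$.

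Either move decreases the sum of the squares of the genera of the components of $\partial N$. So eventually all these components are $\pi_1$-injective in $M$. Then $\pi(N)\to B$ is injective, and its image contains $H$ (up to conjugacy if $i=0$).

\smallskip
\noindent\textbf{Step 2.} \emph{Capping spheres.} As $\pi_1N$ is infinite, \eqref{spheres} shows that each sphere in $\partial N$ bounds a simply connected component of $M\setminus\Int N$. Replace these components by balls. The action of $F$ extends over the balls, since smooth finite group actions on $S^2$ are conjugate to linear ones. The group $\pi(M)$ is unchanged. Let $N_{i+1}$ be the union of $N$ and these balls.

By \eqref{spheres} and $\pi_1$-injectivity, any sphere in $N_{i+1}$ cuts off a compact simply connected piece of $N_{i+1}$. All boundary components of this piece are spheres, so there is only one, and the piece is a ball. Hence $N_{i+1}$ is irreducible. This completes the induction.

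\smallskip
\noindent\textbf{Step 3.} \emph{The limit.} Let $X$ be the universal cover of $\bigcup_iN_i$. The group $\bigcup_iB_i=B$ acts on it smoothly, effectively and properly, and (1)--(3) hold. By Theorem \ref{compact}(1), $X$ is an increasing union of open $B_i$-invariant sets $U_i\cong\R^3$, the universal covers of the $\Int N_i$. A finite subgroup $\Phi\le B$ lies in $B_i$ for large $i$, and then $U_i^\Phi$ is contractible by Theorem \ref{R3}. So $X^\Phi$ is contractible. With an invariant triangulation, $X$ is a model for $\efin B$.
\end{proof}

We fix $X$ and the $N_i$ for the rest of the section. Note that $B^\circ$ is torsion-free, as it acts freely on $X$. The next lemma is Whitehead's spine construction \cite{Wh61}, carried out equivariantly.

\begin{lemma}\label{spine}
If $K\le B$ and $X/K$ is not compact, then $\gdfin(K)\le2$.
\end{lemma}

\begin{proof}
Subdivide so that stabilizers fix simplices pointwise. Then $K$ acts freely on $3$-simplices. Let $D$ be the graph whose vertices are the $K$-orbits of $3$-simplices, two distinct orbits being adjacent if they contain simplices with a common triangle. It is infinite, connected and locally finite.

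Exhaust the vertex set of $D$ by finite sets $\emptyset=D_0\subset D_1\subset\cdots$ such that all components of $D\setminus D_n$ are infinite. For $n=0,1,\dots$ in turn, list the vertices of $D_{n+1}\setminus D_n$ in order of decreasing distance from $D\setminus D_{n+1}$, measured in $D\setminus D_n$. This gives an enumeration $v_1,v_2,\dots$ in which every vertex has a later neighbor. Choose an orbit $\tau_i$ of triangles lying between $v_i$ and a later neighbor. It is a free orbit, and each simplex in $v_i$ has exactly one face in it.

Remove from $X$ the interiors of all $3$-simplices and of all triangles in the orbits $\tau_i$. This leaves a $2$-dimensional $K$-complex $X'$. Adding back $\tau_i$ and $v_i$ for $i=1,2,\dots$ is a sequence of equivariant elementary expansions. So $X'\to X$ is a $K$-homotopy equivalence.
\end{proof}

\subsection{Roots and commensurators}
We first show that non-cyclic subgroups of $\Q$ do not occur in $B^\circ$; compare Shalen's study of divisible elements \cite{Sh75}.

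\begin{lemma}\label{nodivisible}
If $X/B$ is not compact, then every locally cyclic subgroup of $B^\circ$ is cyclic.
\end{lemma}

\begin{proof}
Suppose that $A\le B^\circ$ is locally cyclic but not cyclic. By Theorem \ref{compact}(2) the groups $A_i=A\cap\pi_1N_i$ are cyclic. After passing to a subsequence we have $1\ne A_1\subsetneq A_2\subsetneq A$.

For $i=1,2$ the preimage of $\partial N_i$ in $X$ is a union of planes. Consider its dual tree. The group $A_i$ is the stabilizer in $A$ of a vertex $v$ lying over $N_i$. As $A$ is abelian, $A_i$ also fixes $av\ne v$ for $a\in A\setminus A_i$. So it fixes an edge at $v$, which corresponds to a plane $\Pi_i$. The stabilizer of $\Pi_i$ in $A$ fixes $v$, and so is exactly $A_i$.

Thus $\Pi_1$ and $\Pi_2$ project to disjoint, two-sided, properly embedded open annuli in the orientable manifold $X/A_2$, with fundamental groups $A_1$ and $A_2$. Cut along both annuli, and let $Z$ be a component whose boundary contains a copy of each. The group $\pi_1Z$ injects into $A_2$, so it is infinite cyclic. By Theorem \ref{core}, $Z$ has a compact core $Z'$ whose boundary contains core circles of both annuli. Since $Z'$ is orientable and has first Betti number one, the genera of the components of $\partial Z'$ sum to at most one. The two circles are disjoint and homotopically non-trivial, so they lie on the same torus and are parallel there. Hence $A_1=A_2$, a contradiction.
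\end{proof}

Call a group \emph{planar} if it acts properly and cocompactly by isometries on a tree (possibly a point), the Euclidean plane or the hyperbolic plane. Fundamental groups of compact $2$-orbifolds are planar. A finitely generated group quasi-isometric to a planar group is planar; see \cite{DK18}, and \cite{CJ94,Ga92} for the hyperbolic case. An infinite planar group has an element of infinite order, and a planar group with an infinite cyclic normal subgroup is virtually $\Z$ or $\Z^2$.

\begin{lemma}\label{commensurator}
Let $K\le B$ be finitely generated, and let $C\le K$ be an infinite cyclic subgroup commensurated by $K$.
\begin{enumerate}
\item Some non-trivial $C'\le C$ is normal in $K$, with $K/C'$ planar.
\item If $K$ is not virtually abelian, then $C$ is, up to commensurability, the only infinite cyclic subgroup of $K$ that $K$ commensurates.
\end{enumerate}
\end{lemma}

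\begin{proof}
We may assume that $C=\langle c\rangle\le K^\circ$. The group $K^\circ$ lies in some $\pi_1N_i$. Let $g\in K$ and $gc^pg^{-1}=c^q$ with $p,q\ne0$. Choose $k\ge1$ with $g^k\in K^\circ$. Then $g^k$ conjugates $c^{p^k}$ to $c^{q^k}$, so $|p|=|q|$ by Theorem \ref{compact}(3). Applying this to finitely many generators of $K$, we find a non-trivial $C'\le C$ that is normal in $K$. (This step is standard; see for instance \cite[Section 2]{HL26}.)

The torsion-free group $K^\circ$ has an infinite cyclic normal subgroup, so it is not a non-trivial free product. By Theorem \ref{core} and the prime decomposition, it is the group of a compact orientable irreducible manifold; if $K^\circ\cong\Z$ we take a solid torus. This manifold is Seifert fibered by Theorem \ref{compact}(4). A regular fiber generates an infinite cyclic normal subgroup $J\le K^\circ$ with $K^\circ/J$ planar, and we may choose $J$ independently of $C$.

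If $C'\cap J\ne1$, then $K/C'$ is quasi-isometric to $K^\circ/J$, hence planar. If $C'\cap J=1$, then $K^\circ/J$ has an infinite cyclic normal subgroup, so it is virtually $\Z$ or $\Z^2$. In that case $C'J\cong\Z^2$ is central in a subgroup of finite index in $K^\circ$, and $K^\circ/C'J$ is virtually cyclic. So $K$ is virtually $\Z^2$ or $\Z^3$, and $K/C'$ is again planar. Both statements follow.
\end{proof}

\subsection{The dimension bounds}

\begin{proof}[Proof of Proposition \ref{oneended}]
Let $C\le B$ be infinite cyclic, with commensurator $N[C]$ in $B$. Let $K$ be finitely generated with $C\le K\le N[C]$, and take $C'$ as in Lemma \ref{commensurator}. The tree or plane on which $K/C'$ acts is a model for $E_{\calF_C\cap K}K$. Hence Lemma \ref{telescope} gives
\[
\gd_{\calF_C}(N[C])\le3.
\]
All subgroups of $B$ have $\gdfin\le3$ by Lemma \ref{model}. So \eqref{LWbound} gives $\gdvc(B)\le4$.

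\smallskip
Suppose next that $B$ is not virtually $\Z^3$. If no $N[C]$ acts cocompactly on $X$, then Lemma \ref{spine} and \eqref{LWbound} give $\gdvc(B)\le3$. So assume that some $N[C]$ acts cocompactly. Then $N[C]$ has finite index in $B$, and $B$ is finitely generated of virtual cohomological dimension three. In particular $B$ is not virtually abelian.

If $N[D]$ also has finite index, then Lemma \ref{commensurator}(2), applied to $K=N[C]\cap N[D]$, shows that $C$ and $D$ are commensurable. Taking for $D$ the conjugates of $C$ gives $N[C]=B$. For every $D$ not commensurable with $C$, the group $N[D]$ has infinite index, so $\gdfin(N[D])\le2$ by Lemma \ref{spine}.

In Proposition \ref{LW}, the upper horizontal map on the summand for $C$ can now be taken to be the identity of $\efin B$. This summand and $\efin B$ together form the mapping cylinder of $\efin B\to E_{\calF_C}B$. Collapsing that cylinder onto $E_{\calF_C}B$ shows that $\evc B$ is the homotopy push-out of
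\[
\coprod_D B\times_{N[D]}E_{\calF_D}N[D]\longleftarrow\coprod_D B\times_{N[D]}\efin N[D]\longrightarrow E_{\calF_C}B,
\]
where $D$ runs over the remaining classes. This gives a model of dimension at most three.

\smallskip
Suppose finally that $B$ contains neither $\Z^2$ nor a closed hyperbolic $3$-manifold group. By Theorem \ref{compact}(1) the quotient $X/B$ is not compact, so $\gdfin(B)\le2$. For $K$ and $C'$ as in the first paragraph, an element of infinite order in $K/C'$ would give a copy of $\Z^2$ in $K$. So $K/C'$ is finite, and $N[C]$ is locally virtually cyclic. Its torsion-free subgroup $N[C]^\circ$ is then locally cyclic, hence cyclic by Lemma \ref{nodivisible}. Thus $N[C]$ is virtually cyclic, so $\gdfin(N[C])=1$ and $\gd_{\calF_C}(N[C])=0$. Now \eqref{LWbound} gives $\gdvc(B)\le2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Table \ref{table} collects the bounds for the blocks of a group in $\calM$.

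\begin{table}[ht]
\begin{tabular}{|p{8cm}|c|c|}
\hline
Type of block & Reference & $\gdvc$ at most\\
\hline\hline
Virtually cyclic & Lemma \ref{known} & $0$\\ \hline
Solenoidal & Lemma \ref{known} & $1$\\ \hline
One-ended, containing no $\Z^2$ and no closed hyperbolic $3$-manifold group & Proposition \ref{oneended} & $2$\\ \hline
One-ended, not virtually $\Z^3$ & Proposition \ref{oneended} & $3$\\ \hline
Virtually $\Z^3$ & Proposition \ref{oneended} & $4$\\ \hline
\end{tabular}
\medskip
\caption{Upper bounds for the blocks.}\label{table}
\end{table}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\Gamma$ lies in $\calM$, so it is admissible. It satisfies exactly one of the five group theoretic conditions in the theorem. Since $\cdvc\le\gdvc$, it suffices to show under each condition that the stated value is a lower bound for $\cdvc(\Gamma)$ and an upper bound for $\gdvc(\Gamma)$.

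\smallskip
\noindent\textbf{Statements (1) and (2).} Both bounds are contained in Lemma \ref{known}(2) and (3).

\smallskip
\noindent\textbf{Statement (3).} As $\Gamma$ is not locally virtually cyclic, Lemma \ref{known}(3) gives $\cdvc(\Gamma)\ge2$. Every one-ended block has $\gdvc\le2$ by Proposition \ref{oneended}. Theorem \ref{reduction} gives $\gdvc(\Gamma)\le2$.

\smallskip
\noindent\textbf{Statement (4).} Lemma \ref{known}(1) and (4) give $\cdvc(\Gamma)\ge3$. No block is virtually $\Z^3$, so Proposition \ref{oneended} and Theorem \ref{reduction} give $\gdvc(\Gamma)\le3$.

\smallskip
\noindent\textbf{Statement (5).} Here $\cdvc(\Gamma)\ge\cdvc(\Z^3)=4$, while Proposition \ref{oneended} and Theorem \ref{reduction} give $\gdvc(\Gamma)\le4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (1), apply Theorem \ref{main} to $\Gamma$ and to the following subgroup $G$. In case (3) take any finitely generated subgroup that is not virtually cyclic. In case (4) take $\Z^2$ or a closed hyperbolic $3$-manifold group, and in case (5) take $\Z^3$. For (2), the group $\Gamma$ has ordinary cohomological dimension at most two, so it contains neither $\Z^3$ nor a closed hyperbolic $3$-manifold group.
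\end{proof}

\begin{remark}
Every compact good $3$-orbifold is finitely covered by a manifold \cite{BLP05}, so Theorem \ref{main} applies to all of them. We make no claim about orbifolds with no finite manifold cover.
\end{remark}

\end{document}
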